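\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\title{Uniqueness and exactness of models of Gromov's pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

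\begin{document}
\begin{abstract}
Gigli, Suzuki and Vincini showed that every pyramid has a model, that is, an extended metric measure space whose 1-Lipschitz images are dense in the pyramid.
We prove that the model is unique if and only if the pyramid is a direct sum of concentrated pyramids.
Every other pyramid has continuum many models, and no Borel numerical invariant classifies them.
We then ask whether a model can be exact, in the sense that its 1-Lipschitz images fill the whole pyramid.
We prove that the Wiener space is an exact model of the Gaussian pyramid, so that weak limits of its 1-Lipschitz images are again such images.
The infinite power of a closed Riemannian manifold is never exact, but it becomes exact after a Wiener factor is attached.
Finally, we construct a pyramid that has no exact model at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The concentration of measure phenomenon led Gromov~\cite[Chapter 3$\frac12_+$]{Gromov} to a convergence theory for spaces of unbounded dimension.
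Its objects are \textit{mm-spaces}, that is, complete separable metric spaces carrying a Borel probability measure.
One writes $Y\prec X$ if there is a measure-preserving 1-Lipschitz map from $X$ to $Y$.
A \textit{pyramid} is a nonempty family of mm-spaces that is downward closed and directed for $\prec$, and closed in the box topology.
Every mm-space $X$ gives the pyramid $\cP_X:=\{Y\mid Y\prec X\}$, and the pyramids form a metrizable compactification of the space $\X$ of mm-spaces with the concentration topology~\cite{Sbook,S2017}.

Many natural limits do not come from mm-spaces.
For instance, the $\ell^2$-powers $X_2^n$ of an mm-space $X$ converge to the pyramid
\[X_2^\infty:=\overline{\textstyle\bigcup_n\cP_{X_2^n}},\]
where the bar is the box closure.
When $X$ is the Gaussian line $\Gamma^1$, this is the \textit{Gaussian pyramid} $\Gamma^\infty$, which is also the limit of the spheres $S^n(\sqrt n)$~\cite{S2017}.
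See~\cite{CSUY,EKM} for further examples.
Such a limit is defined only as a family of spaces, and a basic problem of the theory is to decide to what extent it is a single space.

Two recent papers address this problem.
Miyamoto~\cite{Mi} introduced direct sums of pyramids and decomposed every pyramid into a dissipated part and summands of finite observable diameter.
He deduced that a pyramid comes from a \textit{separable} space with a $[0,+\infty]$-valued metric if and only if its covering numbers are finite.
Gigli, Suzuki and Vincini~\cite{GSV} allowed the larger class of \textit{emm-spaces} of Ambrosio, Gigli and Savar\'e~\cite{AGS}, in which the metric need not be separable (see Definition~\ref{def:emm}).
This class contains the countable $\ell^2$-power $X^\N$ of any mm-space, and in particular the Wiener space $\Gamma^\N:=(\Gamma^1)^\N$.
For an emm-space $X$, we still denote by $\cP_X$ the set of mm-spaces $Y$ with $Y\prec X$.

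\begin{dfn}
An emm-space $X$ is a \textit{model} of a pyramid $\cP$ if $\overline{\cP_X}=\cP$.
The model is \textit{exact} if $\cP_X=\cP$.
\end{dfn}

It is proved in~\cite{GSV} that every pyramid has a model, that the model of a concentrated pyramid (see Definition~\ref{def:conc}) is unique and exact, and that $\Gamma^\N$ is a model of $\Gamma^\infty$.
That paper gives an example of a pyramid with two models, and it leaves open whether $\cP_X$ is always closed~\cite[Section 1.3]{GSV}.
Thus it remained to find out which pyramids determine their model, and whether the closure can be dropped.

Our first theorem answers the first question for all pyramids.
By a \textit{numerical invariant} we mean an isomorphism invariant of emm-spaces that takes values in $\R^\N$ and is Borel in the natural sense (see Definition~\ref{def:inv}).

\begin{thm}\label{thm:unique}
For a pyramid $\cP$, the following conditions are equivalent.
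\begin{enumerate}
\item $\cP$ is a direct sum of finitely or countably many concentrated pyramids.
\item $\cP$ has only one model up to isomorphism.
\item $\cP$ has fewer than $2^{\aleph_0}$ models up to isomorphism.
\item Some numerical invariant distinguishes any two non-isomorphic models of $\cP$.
\end{enumerate}
When they hold, the model is exact.
\end{thm}

Condition (i) covers both the concentrated pyramids and the pyramids with finite covering numbers.
The failure of (iv) for all other pyramids contrasts with Gromov's reconstruction theorem, which classifies mm-spaces by countably many numbers.

We next turn to exactness.
We call $M$ an \textit{admissible manifold} if it is a complete connected Riemannian manifold of positive dimension, equipped with a probability measure of smooth positive density, such that the weighted Laplacian has discrete spectrum and all eigenfunctions and their gradients belong to $L^q$ for every $q<\infty$.
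Closed connected manifolds and $\Gamma^1$ are admissible.
We write $\lambda_1$ for the first positive eigenvalue.

\begin{thm}\label{thm:product}
Let $M$ be an admissible manifold, and put $\sigma:=\lambda_1^{-1/2}$ and
\[W_M:=(M\times_2\sigma\Gamma^1)^\N.\]
\begin{enumerate}
\item $W_M$ is an exact model of $M_2^\infty$. Moreover, $X\prec W_M$ for every emm-space $X$ with $\cP_X\subset M_2^\infty$.
\item $M^\N$ is a model of $M_2^\infty$. It is exact if and only if $\sigma\Gamma^1\prec M$. In particular, $\cP_{M^\N}$ is not closed if $M$ is a closed manifold.
\end{enumerate}
\end{thm}

Part (ii) answers the question of~\cite{GSV} in the negative, already for the infinite torus.
Part (i) says that a single Wiener factor accounts for everything that is missing.
For $M=\Gamma^1$ it gives the following.

\begin{cor}\label{cor:wiener}
We have $\Gamma^\infty=\cP_{\Gamma^\N}$.
Consequently, for any complete separable metric space $Y$, the set
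\[\{f_*\gamma^{\otimes\N}\mid f:\Gamma^\N\to Y\text{ is 1-Lipschitz on a set of full measure}\}\]
is weakly closed, and it contains every weak limit of laws of 1-Lipschitz maps $S^n(\sqrt n)\to Y$ as $n\to\infty$.
\end{cor}

Lipschitz images of the Wiener measure have been studied in their own right, for example in~\cite{MS}.
Corollary~\ref{cor:wiener} is not a consequence of compactness of the maps.
A sequence of 1-Lipschitz functions on $\Gamma^\N$ may converge weakly to a constant while the laws stay nondegenerate, so the limiting map has to be built in new coordinates.

In view of Theorem~\ref{thm:product}, one may hope that every pyramid becomes exact after a good choice of the model.
This is false.

\begin{thm}\label{thm:noexact}
There exists a pyramid $\cP\subset\sqrt2\,\Gamma^\infty$ that has no exact model.
\end{thm}

A pyramid with finite covering numbers passes this property on to its subpyramids~\cite[Section 6]{Mi}.
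Corollary~\ref{cor:wiener} and Theorem~\ref{thm:noexact} show that having an exact model is not inherited in this way.
We do not know a criterion for the existence of an exact model of a general pyramid.

Let us describe the proofs and their sources.
For Theorem~\ref{thm:unique}, we use Miyamoto's decomposition to show that (i) amounts to the compactness of the set of bounded observables.
Under compactness, uniqueness follows by the kind of argument used for mm-spaces in~\cite{Sbook} and for concentrated pyramids in~\cite{GSV}.
Without compactness, we attach new fibers to a model without changing its pyramid, and truncate the metric of the fibers at arbitrary heights.
A new invariant, the \textit{jump set}, records these heights and is always countable.
The resulting dichotomy resembles Tucker-Drob's non-classification theorem for weak equivalence classes of group actions~\cite{TD}.

For Theorem~\ref{thm:product}, we show that any limit of functions of bounded energy is a function of countably many coordinates and countably many new Gaussian variables.
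For polynomials of bounded degree and at the level of laws, this picture is due to Herry, Malicet and Poly~\cite{HMP}.
It is closely related to the decompositions in~\cite{DS,DMN}, to the role of influences in~\cite{MOO}, and to the fourth moment theorem and its gradient form~\cite{NP,NO}.
What we need in addition is that a \textit{pointwise} bound on the gradient survives the change of variables.
We give a self-contained argument for both steps.

Section 2 collects the background, and Section 3 introduces coordinates on emm-spaces.
Theorem~\ref{thm:unique} is proved in Section 4, Theorem~\ref{thm:product} and Corollary~\ref{cor:wiener} in Section 5, and Theorem~\ref{thm:noexact} in Section 6.

\section*{Notation}
\begin{itemize}
\item $\N:=\{1,2,\dots\}$. The \textit{law} of a map on a probability space is the push-forward measure.
\item $\R^N$ and $\R^\N$ carry the distance $\|x-y\|_\infty:=\sup_j|x_j-y_j|$ unless otherwise stated. The topology of $\R^\N$ is the product topology.
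\item $\gamma$ is the standard Gaussian measure on $\R$, and $\Gamma^1:=(\R,|\cdot|,\gamma)$.
\item $tX$ is $X$ with its metric multiplied by $t$, and $t\cP:=\{tX\mid X\in\cP\}$.
\item $X\times_2Y$ is the product with the metric $(d_X^2+d_Y^2)^{1/2}$ and the product measure.
\item $\|f\|_q$ is the $L^q$-norm of a function $f$ for $q<\infty$.
\end{itemize}

\section{Preliminaries}
\subsection{Pyramids and measurements}
We refer to~\cite{Sbook} for the box distance $\square$.
The space $(\X,\square)$ is separable.
If Borel probability measures $\mu_n$ converge weakly to $\mu$ on a complete separable metric space $Y$, then $(Y,\mu_n)$ converges to $(Y,\mu)$ in the box topology.
Weak convergence of pyramids is Kuratowski--Painlev\'e convergence in $(\X,\square)$.

For a pyramid $\cP$, $N\in\N$ and $R>0$, the \textit{measurement} $\cM(\cP;N,R)$ is the set of Borel probability measures $\nu$ on $[-R,R]^N$ such that $(\R^N,\nu)\in\cP$.

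\begin{prop}[{\cite[Chapters 6 and 7]{Sbook},~\cite[Section 3]{OS}}]\label{prop:meas}
Let $\cP$ and $\cQ$ be pyramids.
\begin{enumerate}
\item $\cM(\cP;N,R)$ is weakly compact.
\item $\cP\subset\cQ$ if and only if $\cM(\cP;N,R)\subset\cM(\cQ;N,R)$ for all $N$ and $R$.
\item If $Y_1\prec Y_2\prec\cdots$ are mm-spaces, then $\overline{\bigcup_n\cP_{Y_n}}$ is a pyramid. Its $(N,R)$-measurement is the closure of $\bigcup_n\cM(\cP_{Y_n};N,R)$.
\end{enumerate}
\end{prop}

We call the pyramid in (iii) the pyramid \textit{generated} by $\{Y_n\}$.

\begin{dfn}[\cite{Sbook}]\label{def:conc}
For an mm-space $Y$, let $\mathcal L_1(Y)$ be the space of 1-Lipschitz functions modulo constants, with the quotient of the Ky Fan metric
\[d_{\mathrm{KF}}(f,g):=\inf\{\ep>0\mid\mu_Y(|f-g|>\ep)\le\ep\}.\]
A pyramid $\cP$ is \textit{concentrated} if $\{\mathcal L_1(Y)\}_{Y\in\cP}$ is Gromov--Hausdorff precompact.
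This means that for each $\ep>0$ these spaces have $\ep$-nets of uniformly bounded cardinality.
\end{dfn}

A pyramid $\cP$ has \textit{finite observable diameter} if for each $\kappa>0$ there is $R$ such that every 1-Lipschitz function on every $Y\in\cP$ is within $R$ of a constant outside a set of measure at most $\kappa$.

\subsection{Direct sums}
\begin{dfn}[\cite{Mi}]
Let $\cP_n$ be finitely or countably many pyramids, and let $a_n>0$ satisfy $\sum_na_n=1$.
The \textit{direct sum} $\sum_n\cP_n^{a_n}$ consists of the mm-spaces $Y$ that admit 1-Lipschitz maps $p_n:Y_n\to Y$ with $Y_n\in\cP_n$ and $\mu_Y=\sum_na_n(p_n)_*\mu_{Y_n}$.
\end{dfn}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Mi}}]\label{thm:dec}
A direct sum of pyramids is a pyramid.
Every pyramid is a direct sum in which each summand either equals $\X$ or has finite observable diameter.
\end{thm}

\subsection{Extended metric measure spaces}
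\begin{dfn}[\cite{AGS,GSV}]\label{def:emm}
An \textit{emm-space} is a Polish space $X$ with a Borel probability measure $\mu_X$ and a complete metric $d_X:X\times X\to[0,+\infty]$, such that $d_X$ is lower semicontinuous and $d_X$-convergence implies convergence in $X$.
We write $Y\prec X$, and say that $X$ \textit{dominates} $Y$, if some measure-preserving Borel map $X\to Y$ is 1-Lipschitz on a Borel set of full measure.
If such a map preserves distances on a Borel set of full measure, then $X$ and $Y$ are \textit{isomorphic}.
\end{dfn}

By the Lusin--Souslin theorem, an isomorphism restricts to a Borel isomorphism between Borel sets of full measure.
For mm-spaces $X_i$, we regard $\prod_{i\in\N}X_i$ as an emm-space with the product topology, the product measure and the metric $(\sum_id_{X_i}^2)^{1/2}$.
If all $X_i$ equal $X$, we denote it by $X^\N$.

An \textit{observable} of an emm-space $X$ is a bounded Borel function that is 1-Lipschitz on a set of full measure.
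Let $\Ob_R(X)\subset L^2(\mu_X)$ be the set of observables with values in $[-R,R]$.
It is closed, because an $L^2$-convergent sequence has a subsequence converging almost everywhere.
Let $\cM(X;N,R)$ be the set of laws of $N$-tuples in $\Ob_R(X)$.
Equivalently, it is the set of probability measures $\nu$ on $[-R,R]^N$ with $(\R^N,\nu)\prec X$.

\subsection{Ultrapowers}\label{ss:ultra}
Fix a nonprincipal ultrafilter $\omega$ on $\N$.
For a probability space $(\Omega,\mu)$, Loeb's construction~\cite{Loeb} gives a complete probability measure on the ultrapower $\widehat\Omega$ with the following property.
If $F_n$ are measurable maps from $\Omega$ to a Polish space and their laws are tight, then the pointwise $\omega$-limit $[F_n]$ is defined almost everywhere on $\widehat\Omega$ and is measurable.
Its law is the $\omega$-limit of the laws of $F_n$.
The operation $[\,\cdot\,]$ commutes with forming tuples and with continuous maps.
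In particular, if real functions $F_n$ are bounded in $L^4$, then $\|[F_n]\|_2=\lim_\omega\|F_n\|_2$.

\section{Coordinates on emm-spaces}
This section provides the elementary facts that connect emm-spaces with measurements.
Several of them appear in other forms in~\cite{GSV}, and we include the short proofs.

Let $\cN$ be the set of Borel probability measures on $\R^\N$ under which every coordinate is essentially bounded, with the weak topology.
For $\nu\in\cN$, the triple $X_\nu:=(\R^\N,\|\cdot\|_\infty,\nu)$ is an emm-space.
If $\nu$ is the law of a sequence of observables of $X$, then $X_\nu\prec X$.

\begin{lem}\label{lem:coord}
Every emm-space $X$ has observables $f_j$, $j\in\N$, such that $d_X(x,y)=\sup_j|f_j(x)-f_j(y)|$ on a set of full measure.
Hence $X$ is isomorphic to $X_\nu$ for some $\nu\in\cN$.
\end{lem}
\begin{proof}
Take compact sets $K_k$ whose union has full measure, and a countable base $\{U_l\}$ of the topology.
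Consider the functions $\min\{d_X(\cdot,C),m\}$, where $m\in\N$ and $C=K_k\cap\overline{U_l}$ is nonempty.
They are lower semicontinuous and 1-Lipschitz.
If $x\in K_k$ and $U_l$ shrinks to $x$, then $d_X(x,C)=0$, and $d_X(y,C)\to d_X(y,x)$ by lower semicontinuity.
So these functions have the required property.
\end{proof}

\begin{dfn}\label{def:inv}
A \textit{numerical invariant} is a Borel map $I:\cN\to\R^\N$ such that $I(\nu)=I(\nu')$ whenever $X_\nu$ and $X_{\nu'}$ are isomorphic.
By Lemma~\ref{lem:coord}, it assigns a value to every emm-space.
\end{dfn}

\begin{lem}\label{lem:closure}
For any emm-space $X$, the set $\overline{\cP_X}$ is a pyramid, and its $(N,R)$-measurement is the closure of $\cM(X;N,R)$.
\end{lem}
\begin{proof}
If $X$ dominates mm-spaces $Y$ and $Z$ through maps $f$ and $g$, then it dominates $Y\times Z$ with the maximum metric and the law of $(f,g)$.
Thus $\cP_X$ is directed.
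Since $\X$ is separable, there is an increasing sequence $Y_n\in\cP_X$ such that $\bigcup_n\cP_{Y_n}$ is dense in $\cP_X$.
Now apply Proposition~\ref{prop:meas} (iii).
\end{proof}

\begin{lem}\label{lem:marg}
Let $X$ be a model of a pyramid $\cP$, and let $\nu\in\cN$ be supported in $\prod_j[-R_j,R_j]$.
The following conditions are equivalent.
\begin{enumerate}
\item $\cP_{X_\nu}\subset\cP$.
\item Every finite-dimensional marginal of $\nu$ belongs to a measurement of $\cP$.
\item There are $f_{j,n}\in\Ob_{R_j}(X)$ such that the law of $(f_{j,n})_{j\in\N}$ converges weakly to $\nu$ as $n\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The implication (i) $\Rightarrow$ (ii) is clear, and (iii) $\Rightarrow$ (ii) follows from Proposition~\ref{prop:meas} (i).
Assume (ii).
By Lemma~\ref{lem:closure}, there are observables $f_{1,n},\dots,f_{n,n}$ of $X$ whose joint law is within Prokhorov distance $1/n$ of the marginal of $\nu$ on the first $n$ coordinates.
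Truncating $f_{j,n}$ at $\pm R_j$ and putting $f_{j,n}:=0$ for $j>n$, we obtain (iii).

It remains to deduce (i) from (ii).
Let $f\in\Ob_R(X_\nu)$.
By Lusin's theorem, there is a compact set $K\subset\R^\N$ of measure arbitrarily close to $1$ on which $f$ is continuous and 1-Lipschitz.
The function
\[f_N(x):=\min_{y\in K}\Bigl\{f(y)+\max_{j\le N}|x_j-y_j|\Bigr\}\]
is a 1-Lipschitz function of the first $N$ coordinates.
For $x\in K$, the sequence $f_N(x)$ is nondecreasing and at most $f(x)$.
A limit point $y\in K$ of the minimizers satisfies $\lim_Nf_N(x)\ge f(y)+\|x-y\|_\infty\ge f(x)$.
Hence $f$ is a limit in measure of 1-Lipschitz functions of finitely many coordinates, which we may truncate at $\pm R$.
By (ii) and Proposition~\ref{prop:meas} (i), we get $\cM(X_\nu;N,R)\subset\cM(\cP;N,R)$ for all $N$ and $R$.
Lemma~\ref{lem:closure} and Proposition~\ref{prop:meas} (ii) now give (i).
\end{proof}

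\begin{lem}\label{lem:cyl}
Let $X=\prod_{i\in\N}X_i$ be a product of mm-spaces and let $f\in L^2(\mu_X)$.
Denote by $f^m$ the conditional expectation of $f$ given the first $m$ coordinates.
Then $f$ is 1-Lipschitz on a set of full measure if and only if every $f^m$ has a 1-Lipschitz version.
Moreover, $X$ is a model of the pyramid generated by the products $X_1\times_2\cdots\times_2X_m$.
\end{lem}
\begin{proof}
Suppose that $f$ is 1-Lipschitz on a Borel set $E$ of full measure.
If the sections of $E$ over two points $x,x'$ of the first $m$ factors have full measure, then $|f(x,z)-f(x',z)|\le d(x,x')$ for almost every $z$.
Integration in $z$ shows that $f^m$ is 1-Lipschitz on a set of full measure, and so it has a 1-Lipschitz version.
The converse holds because $f^m\to f$ almost everywhere.
This convergence also gives the last assertion, by Lemma~\ref{lem:closure} and Proposition~\ref{prop:meas}.
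\end{proof}

\section{The number of models}
\subsection{Uniqueness}
\begin{dfn}
For an emm-space $X$ and $R,\ep>0$, let $\Pack(X;R,\ep)$ be the supremum of the cardinalities of the finite subsets of $\Ob_R(X)$ whose mutual $L^2$-distances are greater than $\ep$.
For a pyramid $\cP$, put
\[\Pack(\cP;R,\ep):=\sup_{Y\in\cP}\Pack(Y;R,\ep).\]
We say that $\cP$ has \textit{finite packing numbers} if this is finite for all $R$ and $\ep$.
\end{dfn}

\begin{lem}\label{lem:pack}
Let $X$ be a model of $\cP$.
Then $\cP$ has finite packing numbers if and only if $\Ob_R(X)$ is compact for every $R$.
\end{lem}
\begin{proof}
The condition that $\int|x_i-x_j|^2\,d\nu>\ep^2$ for all $i\ne j$ is open on the probability measures $\nu$ on $[-R,R]^N$.
Hence $\Pack(X;R,\ep)=\Pack(\cP;R,\ep)$ by Lemma~\ref{lem:closure}.
Since $\Ob_R(X)$ is closed in $L^2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:sum}
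A pyramid has finite packing numbers if and only if it is a direct sum of concentrated pyramids.
\end{prop}
\begin{proof}
We first show that $\cP=\sum_n\cP_n^{a_n}$ has finite packing numbers if and only if every $\cP_n$ does.
Suppose $a_n<1$ and $Y\in\cP_n$.
Choose $y_0\in Y$, and add to $Y$ a point at distance $d_Y(y,y_0)+R$ from each $y\in Y$.
Give the weights $a_n$ and $1-a_n$ to $Y$ and to the new point.
The resulting space belongs to $\cP$, and each element of $\Ob_R(Y)$ extends to it by zero.
Therefore
\[\Pack(\cP_n;R,\ep)\le\Pack(\cP;R,\sqrt{a_n}\,\ep).\]

Conversely, let $Y\in\cP$, with maps $p_n:Y_n\to Y$ as in the definition of the direct sum.
For $f,g\in\Ob_R(Y)$, we have
\[\|f-g\|_2^2=\sum_na_n\|f\circ p_n-g\circ p_n\|_2^2.\]
Choose $n_0$ with $\sum_{n>n_0}a_n\le\ep^2/(8R^2)$.
Each $\Ob_R(Y_n)$ is covered by at most $\Pack(\cP_n;R,\ep/4)$ sets of diameter at most $\ep/2$.
It follows that
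\[\Pack(\cP;R,\ep)\le\prod_{n\le n_0}\Pack(\cP_n;R,\ep/4).\]

Next, a concentrated pyramid has finite packing numbers.
Indeed, let $f,g\in\Ob_R(Y)$ have distance less than $\delta<1$ in $\mathcal L_1(Y)$.
Then $f-g$ is within $\delta+(4R+1)\sqrt\delta$ of its mean in $L^2$, and the means of $f$ and $g$ lie in the bounded interval $[-R,R]$.
So uniformly bounded nets of $\mathcal L_1(Y)$ give uniformly bounded nets of $\Ob_R(Y)$.
This proves the ``if'' part.

Suppose that $\cP$ has finite packing numbers, and decompose it by Theorem~\ref{thm:dec}.
Every summand has finite packing numbers.
The coordinate functions on the cubes $\{-1,1\}^N$ show that $\X$ does not, so every summand $\cP_n$ has finite observable diameter.
Thus, given $\kappa>0$, there is $R$ such that each 1-Lipschitz function on each $Y\in\cP_n$ is within Ky Fan distance $\kappa$ of $\Ob_R(Y)$, up to a constant.
Since $d_{\mathrm{KF}}(f,g)\le\|f-g\|_2^{2/3}$, the pyramid $\cP_n$ is concentrated.
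\end{proof}

\begin{prop}\label{prop:one}
A pyramid $\cP$ with finite packing numbers has only one model up to isomorphism, and this model is exact.
\end{prop}
\begin{proof}
A model $X$ exists by~\cite{GSV}.
Let $Y$ be any emm-space with $\cP_Y\subset\cP$.
We may assume that $Y=X_\nu$.
Take $f_{j,n}$ as in Lemma~\ref{lem:marg} (iii).
By Lemma~\ref{lem:pack} and a diagonal argument, we may assume that $f_{j,n}$ converges in $L^2$ to an observable $f_j$ for every $j$.
The law of $(f_j)_j$ is $\nu$, and hence $Y\prec X$.
In particular, $X$ is exact.

If $Y$ is also a model, we obtain domination maps $p:X\to Y$ and $q:Y\to X$.
The map $f\mapsto f\circ q\circ p$ is an isometric embedding of the compact metric space $\Ob_R(X)$ into itself, and so it is surjective.
Hence the observables $f_j$ of Lemma~\ref{lem:coord} for $X$ have the form $g_j\circ p$, with observables $g_j$ of $Y$.
On a set of full measure,
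\[d_X(x,x')=\sup_j|g_j(p(x))-g_j(p(x'))|\le d_Y(p(x),p(x'))\le d_X(x,x').\]
Thus $p$ is an isomorphism.
\end{proof}

\subsection{Non-uniqueness}
\begin{dfn}[Jump set]
For Borel subsets $A,B$ of an emm-space $X$ and $r>0$, put
\[s_{A,B}(r):=\sup\{\mu_X(A')+\mu_X(B')\},\]
where $A'\subset A$ and $B'\subset B$ run over the Borel sets such that $d_X(x,y)\ge r$ for all $x\in A'$ and $y\in B'$.
The \textit{jump set} $J(X)$ consists of all $r>0$ at which $s_{A,B}$ is discontinuous for some $A$ and $B$.
\end{dfn}

\begin{lem}\label{lem:jump}
The set $J(X)$ is at most countable and depends only on the isomorphism class of $X$.
\end{lem}
\begin{proof}
Replacing $A'$ and $B'$ with $A'\cap A_1$ and $B'\cap B_1$, we see that
\[\sup_r|s_{A,B}(r)-s_{A_1,B_1}(r)|\le\mu_X(A\triangle A_1)+\mu_X(B\triangle B_1).\]
In particular null sets play no role, which gives the invariance.
The measure algebra of $X$ has a countable dense subset $\mathcal D$.
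By the inequality above, a discontinuity point of $s_{A,B}$ is a discontinuity point of $s_{A_1,B_1}$ for some $A_1,B_1\in\mathcal D$.
Each of these countably many functions is monotone, and so has at most countably many discontinuities.
\end{proof}

\begin{prop}\label{prop:many}
Suppose that $\cP$ does not have finite packing numbers, and let $I$ be a numerical invariant.
Then $\cP$ has $2^{\aleph_0}$ pairwise non-isomorphic models on which $I$ takes the same value.
\end{prop}
\begin{proof}
Let $X_\nu$ be a model of $\cP$.
By Lemma~\ref{lem:pack}, some sequence $g_n\in\Ob_R(X_\nu)$ has no $L^2$-convergent subsequence.
After passing to a subsequence, the laws of $x\mapsto(x,g_n(x))$ converge weakly to a measure $\nu(dx)\,\eta_x(dz)$ on $\R^\N\times[-R,R]$.
For every continuous function $\psi$ on $[-R,R]$, we then have
\begin{equation}\label{eq:young}
\psi\circ g_n\longrightarrow\Bigl(x\mapsto\int\psi\,d\eta_x\Bigr)\quad\text{weakly in }L^2(\nu).
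\end{equation}
If almost all $\eta_x$ were Dirac measures, then \eqref{eq:young} for $\psi(z)=z$ and $\psi(z)=z^2$ would imply strong convergence of $g_n$.
Hence there are numbers $a<b$ with
\[m:=\int\min\{\eta_x((-\infty,a]),\,\eta_x([b,\infty))\}\,\nu(dx)>0.\]

Let $\widetilde\nu:=\nu(dx)\prod_{i\in\N}\eta_x(dz_i)$, a probability measure on $\R^\N\times\R^\N$.
For $t=(t_i)\in(0,b-a]^\N$, let $Y_t$ be $\R^\N\times\R^\N$ with the measure $\widetilde\nu$ and the metric
\[d_t((x,z),(x',z')):=\max\Bigl\{\|x-x'\|_\infty,\ \sup_i\min\{|z_i-z_i'|,t_i\}\Bigr\}.\]
This is an emm-space.

\begin{clm}
$Y_t$ is a model of $\cP$, and $t_1\in J(Y_t)$.
\end{clm}
\begin{proof}
Consider the law of the observables $(x_1,\dots,x_N,g_{n_1},\dots,g_{n_k})$ of $X_\nu$, and let $n_k,n_{k-1},\dots,n_1$ tend to infinity one after another.
Testing with products of continuous functions and using \eqref{eq:young}, we see that the iterated limit is the $\widetilde\nu$-law of $(x_1,\dots,x_N,z_1,\dots,z_k)$.
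This marginal therefore belongs to a measurement of $\cP$.
Identifying $\R^\N\times\R^\N$ with $\R^\N$, we get $\cP_{X_{\widetilde\nu}}\subset\cP$ from Lemma~\ref{lem:marg}.
Since $X_\nu\prec Y_t\prec X_{\widetilde\nu}$, the space $Y_t$ is a model.

Put $A:=\{z_1\le a\}$ and $B:=\{z_1\ge b\}$.
Their distance is at least $t_1$, so $s_{A,B}(t_1)=\widetilde\nu(A)+\widetilde\nu(B)$.
Let $r>t_1$, and let $A'\subset A$ and $B'\subset B$ be Borel sets at distance at least $r$.
Two points that differ only in the coordinate $z_1$ have distance at most $t_1$.
Hence, for each value of $(x,z_2,z_3,\dots)$, the section of $A'$ or that of $B'$ is empty.
Fubini's theorem gives $\widetilde\nu(A\setminus A')+\widetilde\nu(B\setminus B')\ge m$.
Thus $s_{A,B}(r)\le s_{A,B}(t_1)-m$ for all $r>t_1$.
\end{proof}

Fix an enumeration of the functions $x_j$ and $\min\{|z_i-s|,t_i\}$, where $i,j\in\N$ and $s\in\mathbb Q$, and let $\nu_t\in\cN$ be their joint law.
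These functions recover $d_t$ as in Lemma~\ref{lem:coord}, so $Y_t$ is isomorphic to $X_{\nu_t}$.
The map $t\mapsto\nu_t$ is continuous.
Since $\widetilde\nu$ is invariant under permutations of the $z_i$, permuting the $t_i$ does not change the isomorphism class of $Y_t$.
Thus $t\mapsto I(\nu_t)$ is a symmetric Borel map.

Let the $t_i$ be independent and uniformly distributed.
By the Hewitt--Savage zero-one law~\cite{HS}, $I(\nu_t)$ is constant on a Borel set $E$ of full measure.
The first coordinate $t_1$ takes $2^{\aleph_0}$ values on $E$.
By the claim and Lemma~\ref{lem:jump}, a single isomorphism class accounts for at most countably many of these values.
Hence the spaces $Y_t$, $t\in E$, fall into $2^{\aleph_0}$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Propositions~\ref{prop:sum} and~\ref{prop:one}, (i) implies (ii) and the exactness.
Clearly (ii) implies (iii) and (iv).
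If (i) fails, then both (iii) and (iv) fail by Propositions~\ref{prop:sum} and~\ref{prop:many}.
\end{proof}

\section{Exact models of infinite products}
Throughout this section, $M$ is an admissible manifold with measure $\mu$, and $\sigma=\lambda_1^{-1/2}$.
We fix an orthonormal basis of $L^2(\mu)$ consisting of $1$ and nonconstant eigenfunctions, and call the latter the \textit{basic functions}.
We work on $\Omega:=M^\N$ with the coordinates $x_i$.
All functions that we differentiate depend on finitely many coordinates.
We write $\nabla_i$ for the gradient in $x_i$, and $\dv$ for the divergence with respect to the relevant measure.
By completeness, $\int\dv V=0$ for every locally Lipschitz vector field $V$ on a finite power of $M$ such that $|V|$ and $\dv V$ are integrable.

\subsection{Polynomials}
A \textit{kernel of order} $p$ is a finitely supported function $T:\N^p\to\R$ that vanishes whenever two arguments coincide.
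A kernel of order $0$ is a number.
We denote the $\ell^2$-norm of $T$ by $|T|$.
Let $\cE$ be the space of mean-zero functions in $\bigcap_{q<\infty}L^q(\mu)$.
For $u=(u_1,\dots,u_p)\in\cE^p$, put
\[T[u]:=\sum_{i_1,\dots,i_p}T(i_1,\dots,i_p)\,u_1(x_{i_1})\cdots u_p(x_{i_p}).\]
Monomials on different sets of indices are orthogonal, and each set carries at most $p!$ monomials.
Hence
\begin{equation}\label{eq:L2}
\|T[u]\|_2\le\sqrt{p!}\;|T|\,\|u_1\|_2\cdots\|u_p\|_2.
\end{equation}
If the $u_k$ are basic functions, then $T[u]$ is an eigenfunction, and its eigenvalue is the sum of those of the $u_k$.

For $p=1$, put $|T|_*:=\max_i|T(i)|$.
For $p\ge2$, let $|T|_*$ be the largest operator norm of the matrices obtained by splitting the arguments of $T$ into two nonempty groups.
Then $|T|_*\le|T|$.
Moreover, any slice of $T$ obtained by fixing at least one argument has $\ell^2$-norm at most $|T|_*$.
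For kernels $S$ and $T$, let $S\circ T$ be the kernel that equals $S\otimes T$ when all arguments are distinct.

\begin{lem}\label{lem:prod}
Let $S,T$ be kernels of orders $p,q\ge1$, and let $u\in\cE^p$ and $v\in\cE^q$.
Below, $C$ depends only on $u$ and $v$.
\begin{enumerate}
\item We have
\[S[u]\,T[v]=(S\circ T)[u,v]+\sum_\alpha c_\alpha U_\alpha[w_\alpha].\]
Here the finite index set, the numbers $c_\alpha$ and the tuples $w_\alpha$ depend only on $u$ and $v$, and $U_\alpha$ is a kernel of order less than $p+q$ with $|U_\alpha|\le|S||T|$.
In particular, $\|S[u]\|_4\le C|S|$.
\item If $u$ and $v$ consist of basic functions, then $\bigl\||\nabla_iS[u]|\bigr\|_2\le C|S|_*$ for every $i$, and
\[\Var\bigl(\langle\nabla S[u],\nabla T[v]\rangle\bigr)^{1/2}\le C\bigl(|S|_*|T|+|S||T|_*\bigr).\]
\end{enumerate}
\end{lem}
\begin{proof}
Expand the product, and sort the pairs of monomials according to which arguments of $S$ coincide with which arguments of $T$.
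For each such matched pair of arguments, write $u_kv_l$ as the sum of its mean and an element of $\cE$.
In this way the product becomes a linear combination of terms $U[w]$, where, up to the order of the arguments,
\[U(\mathbf a,\mathbf c,\mathbf e)=\sum_{\mathbf b}S(\mathbf a,\mathbf b,\mathbf c)\,T(\mathbf a,\mathbf b,\mathbf e)\]
if the entries of $(\mathbf a,\mathbf c,\mathbf e)$ are distinct, and $U=0$ otherwise.
The block $\mathbf b$ consists of the matched arguments at which the mean was chosen, $\mathbf a$ of the other matched arguments, and $\mathbf c,\mathbf e$ of the unmatched ones.
No restriction on $\mathbf b$ is needed, since $S$ and $T$ vanish on diagonals.
For fixed $\mathbf a$, the sum is a product of two matrices $S_{\mathbf a}$ and $T_{\mathbf a}$.
Therefore
\begin{equation}\label{eq:contr}
|U|\le|T|\max_{\mathbf a}\|S_{\mathbf a}\|_{\mathrm{op}}\quad\text{and}\quad|U|\le|S|\max_{\mathbf a}\|T_{\mathbf a}\|_{\mathrm{op}}.
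\end{equation}
The term without matched arguments is $(S\circ T)[u,v]$, and all other terms have lower order.
This proves the formula in (i).
The $L^4$-bound follows by taking $T=S$ and $v=u$ and using \eqref{eq:L2}.

The function $\langle\nabla S[u],\nabla T[v]\rangle$ has the same kind of expansion.
The only change is that one matched pair is distinguished, and there $u_kv_l$ is replaced with $\langle\nabla u_k,\nabla v_l\rangle$.
In particular, $\mathbf a$ and $\mathbf b$ are not both empty.
The terms of order $0$ do not contribute to the variance, so consider a term of positive order.
If $\mathbf a$ is nonempty, then $\|S_{\mathbf a}\|_{\mathrm{op}}\le|S_{\mathbf a}|\le|S|_*$.
If $\mathbf a$ is empty, then $\mathbf b$ is nonempty, and so is $\mathbf c$ or $\mathbf e$.
Accordingly, the operator norm of $S$ or of $T$ in \eqref{eq:contr} is at most $|S|_*$ or $|T|_*$.
The variance bound now follows from \eqref{eq:contr} and \eqref{eq:L2}.

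Finally, $\nabla_iS[u]$ is the sum over $k$ of $\nabla u_k(x_i)$ times a polynomial that is independent of $x_i$.
The kernel of this polynomial is the slice of $S$ with $k$-th argument $i$.
So \eqref{eq:L2} gives the remaining bound.
\end{proof}

\subsection{Limits of Lipschitz functions}
Let $\widehat\Omega$ be the ultrapower of $\Omega$ from Section~\ref{ss:ultra}.
Let $\mathcal T_p$ be the Hilbert space of bounded sequences $T=(T_n)$ of kernels of order $p$, with the inner product $\lim_\omega\langle S_n,T_n\rangle$, modulo the null sequences.
For $T\in\mathcal T_p$ and $u\in\cE^p$, put $T[u]:=[T_n[u]]$.
By the $L^4$-bound in Lemma~\ref{lem:prod}, this is a well-defined element of $L^2(\widehat\Omega)$, and \eqref{eq:L2} still holds.
We call $T$ \textit{diffuse} if $p\ge1$ and $\lim_\omega|T_n|_*=0$.

Let $\cF$ be the $\sigma$-algebra on $\widehat\Omega$ generated by the null sets and by the following two kinds of maps:
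\begin{itemize}
\item the \textit{coordinates} $[x_{i(n)}]:\widehat\Omega\to M$, where $i(n)$ is any sequence of indices;
\item the \textit{diffuse polynomials} $T[u]$, where $T$ is diffuse and $u$ consists of basic functions.
\end{itemize}

\begin{lem}\label{lem:gen}
For all $p\ge0$, $T\in\mathcal T_p$ and $u\in\cE^p$, the function $T[u]$ is $\cF$-measurable.
\end{lem}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial.
By \eqref{eq:L2} and multilinearity, we may assume that $u$ consists of basic functions.
The set $\mathcal S$ of all $T\in\mathcal T_p$ for which $T[u]$ is $\cF$-measurable is a closed subspace, and it contains all diffuse elements.
It therefore suffices to show that any $T$ orthogonal to $\mathcal S$ is diffuse.

Let $p=1$, and choose $i(n)$ with $|T_n(i(n))|=|T_n|_*$.
The sequence of indicator functions of $\{i(n)\}$ belongs to $\mathcal S$, because the corresponding polynomial is a function of the coordinate $[x_{i(n)}]$.
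Hence $\lim_\omega|T_n|_*=0$.

Let $p\ge2$, and fix a splitting of the arguments into two nonempty groups.
Since $T_n$ is a kernel, the operator norm of the corresponding matrix equals $\langle T_n,S_n\circ S_n'\rangle$ for some kernels $S_n,S_n'$ of norm at most $1$.
Split $u$ accordingly into $u'$ and $u''$.
By Lemma~\ref{lem:prod} (i), $(S\circ S')[u]$ is the product $S[u']\,S'[u'']$ minus finitely many polynomials of lower order.
So $S\circ S'\in\mathcal S$ by the induction hypothesis, and the operator norm has $\omega$-limit zero.
As there are finitely many splittings, $T$ is diffuse.
\end{proof}

\begin{prop}\label{prop:limit}
For $j,n\in\N$, let $f_{j,n}:\Omega\to[-R_j,R_j]$ be a 1-Lipschitz function of finitely many coordinates.
If the law of $(f_{j,n})_{j\in\N}$ converges weakly to $\nu$ as $n\to\infty$, then $\nu$ is the law of a sequence of observables of $W_M$.
\end{prop}
\begin{proof}
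Put $f_j:=[f_{j,n}]$, so that $(f_j)_j$ has law $\nu$.
Since $\int|\nabla f_{j,n}|^2\le1$, the function $f_{j,n}$ is within $\Lambda^{-1/2}$ in $L^2$ of its spectral projection to the eigenvalues at most $\Lambda$.
This projection has the form $\sum_uT_n^u[u]$, where $|T_n^u|\le R_j$ and $u$ runs over the finitely many tuples of basic functions of total eigenvalue at most $\Lambda$.
Lemma~\ref{lem:gen} now shows that $f_j$ is $\cF$-measurable.

Up to null sets, all the $f_j$ are thus measurable with respect to countably many coordinates and diffuse polynomials.
We may assume that there are infinitely many distinct coordinates among them, and that the diffuse polynomials span a space of infinite dimension.
For this it is enough to add $[x_k]$ and $[n^{-1/2}\sum_{kn<i\le(k+1)n}\phi(x_i)]$ for $k\in\N$, where $\phi$ is a basic function.

List the distinct coordinates as $y_l=[x_{i_l(n)}]$, $l\in\N$.
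For $l\ne l'$, we have $i_l(n)\ne i_{l'}(n)$ for $\omega$-almost all $n$.
Hence the $y_l$ are independent with law $\mu$.
Diffuse polynomials with different eigenvalues are orthogonal, and we apply the Gram--Schmidt process separately for each eigenvalue.
This replaces the diffuse polynomials with an orthonormal sequence $\xi_k=[\xi_{k,n}]$ that has the same linear span.
Each $\xi_k$ is a finite linear combination of diffuse polynomials, and $\xi_{k,n}$ is an eigenfunction with an eigenvalue $\kappa_k\ge\lambda_1$ independent of $n$.
There are Borel functions $\Phi_j$ with values in $[-R_j,R_j]$ such that
\[f_j=\Phi_j\bigl((y_l)_{l\in\N},(\xi_k)_{k\in\N}\bigr)\quad\text{almost everywhere}.\]

The mean of $\langle\nabla\xi_{k,n},\nabla\xi_{l,n}\rangle$ is $\kappa_k\int\xi_{k,n}\xi_{l,n}$.
So Lemma~\ref{lem:prod} (ii) gives, in $L^2(\Omega)$ and along $\omega$,
\begin{equation}\label{eq:grad}
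\langle\nabla\xi_{k,n},\nabla\xi_{l,n}\rangle\longrightarrow\kappa_k\delta_{kl},\qquad|\nabla_{i_l(n)}\xi_{k,n}|\longrightarrow0.
\end{equation}
Fix $m\in\N$, and define $\pi_n:\Omega\to M^m\times\R^m$ by
\[\pi_n:=(x_{i_1(n)},\dots,x_{i_m(n)},\xi_{1,n},\dots,\xi_{m,n}).\]
Put $\pi:=[\pi_n]$.
We denote points of $M^m\times\R^m$ by $(y,s)$, and we write $o(1)$ for functions whose $L^1$-norms tend to zero along $\omega$.
For $\psi\in C_c^\infty(M^m\times\R^m)$ and $k\le m$, the chain rule and \eqref{eq:grad} yield
\begin{equation}\label{eq:chain}
\langle\nabla\xi_{k,n},\nabla(\psi\circ\pi_n)\rangle=\kappa_k\,(\partial_{s_k}\psi)\circ\pi_n+o(1).
\end{equation}

\begin{clm}\label{clm:law}
The law of $\pi$ is $\mu^{\otimes m}\otimes\gamma^{\otimes m}$.
\end{clm}
\begin{proof}
The integral of the left-hand side of \eqref{eq:chain} is $\kappa_k\int\xi_{k,n}\,\psi\circ\pi_n$.
Hence the law $\rho$ of $\pi$ satisfies $\int s_k\psi\,d\rho=\int\partial_{s_k}\psi\,d\rho$.
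Since $s_k\in L^2(\rho)$, a cutoff argument extends this identity to $\psi=h(y)e^{\sqrt{-1}\,\theta\cdot s}$, where $h\in C_c^\infty(M^m)$ and $\theta\in\R^m$.
The integral $\chi(\theta)$ of this function therefore satisfies $\partial_{\theta_k}\chi=-\theta_k\chi$ for every $k$.
Thus $\chi(\theta)=e^{-|\theta|^2/2}\int h\,d\mu^{\otimes m}$, which proves the claim.
\end{proof}

By the claim, we may regard the $\Phi_j$ as functions on $W_M$, and their joint law is $\nu$.
Let $\Phi_j^m$ be the conditional expectation of $\Phi_j$ given the first $m$ factors of $W_M$.

\begin{clm}\label{clm:lip}
$\Phi_j^m$ has a 1-Lipschitz version on $(M\times_2\sigma\Gamma^1)_2^m$.
\end{clm}
\begin{proof}
Let $V=V'+\sum_kV^k\partial_{s_k}$ be a smooth compactly supported vector field on $M^m\times\R^m$, where $V'$ is tangent to $M^m$.
Its divergence with respect to $\mu^{\otimes m}\otimes\gamma^{\otimes m}$ is
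\[\dv V=\dv_yV'+\sum_k(\partial_{s_k}V^k-s_kV^k).\]
We lift $V$ to the vector field
\[V_n:=V'\circ\pi_n+\sum_k\kappa_k^{-1}(V^k\circ\pi_n)\,\nabla\xi_{k,n}\]
on $\Omega$, where the first term is placed in the coordinates $i_1(n),\dots,i_m(n)$.
The divergence of the first term is $(\dv_yV')\circ\pi_n+o(1)$, by the second part of \eqref{eq:grad}.
For the other terms we use \eqref{eq:chain} and $\dv\nabla\xi_{k,n}=-\kappa_k\xi_{k,n}$.
We obtain
\[\dv V_n=(\dv V)\circ\pi_n+o(1).\]
Again by \eqref{eq:grad},
\[|V_n|^2=\Bigl(|V'|^2+\sum_k\kappa_k^{-1}(V^k)^2\Bigr)\circ\pi_n+o(1).\]
Since $\kappa_k^{-1}\le\sigma^2$, the expression in parentheses is at most $|V|^2$, the norm being taken in $(M\times_2\sigma\Gamma^1)_2^m$.

As $f_{j,n}$ is bounded and 1-Lipschitz, integration by parts gives
\[\Bigl|\int f_{j,n}\dv V_n\Bigr|\le\int|V_n|.\]
Taking the $\omega$-limit and using Claim~\ref{clm:law}, we conclude that
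\[\Bigl|\int\Phi_j^m\dv V\Bigr|\le\int|V|\]
for every $V$, where both integrals are taken with respect to $\mu^{\otimes m}\otimes\gamma^{\otimes m}$.
Hence the distributional gradient of $\Phi_j^m$ is essentially bounded by $1$.
On a connected Riemannian manifold, such a function has a 1-Lipschitz version.
\end{proof}

By Claim~\ref{clm:lip} and Lemma~\ref{lem:cyl}, every $\Phi_j$ is an observable of $W_M$.
\end{proof}

\subsection{Exactness}
The next lemma is the central limit theorem in a Lipschitz form.

\begin{lem}\label{lem:clt}
$W_M$ is a model of $M_2^\infty$.
\end{lem}
\begin{proof}
Let $0<\ep<1$.
By completeness, there is a smooth mean-zero function $\phi$ on $M$, constant outside a compact set, such that $\int|\nabla\phi|^2\,d\mu=1$ and $\sigma^2-\ep\le\int\phi^2\,d\mu\le\sigma^2$.
Put $\xi:=N^{-1/2}\sum_{i\le N}\phi(x_i)$ on $M_2^N$.
The Hessian of $\phi$ is bounded, so that
\[|\xi(x')-\xi(x)|\le|\nabla\xi(x)|\,d(x,x')+CN^{-1/2}d(x,x')^2\]
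with $C$ independent of $N$.

Let $G$ be the set on which $|\nabla\xi|\le1+\ep$ and $|\xi|\le1/\ep$.
By the law of large numbers and Chebyshev's inequality, its measure is at least $1-2\sigma^2\ep^2$ for large $N$.
For large $N$, the function $\xi$ is $(1+2\ep)$-Lipschitz on $G$.
Indeed, we use the displayed inequality if $d(x,x')\le2/\ep$, and the bound on $|\xi|$ otherwise.
Extend $\xi|_G$ to a $(1+2\ep)$-Lipschitz function and divide it by $1+2\ep$.
Letting $N\to\infty$ and then $\ep\to0$, the central limit theorem gives 1-Lipschitz functions on finite powers of $M$ whose laws $\rho_n$ converge weakly to the centered Gaussian measure of variance $\sigma^2$.

Using disjoint blocks of coordinates, we see that $(M\times_2(\R,\rho_n))_2^m\in M_2^\infty$.
Since $M_2^\infty$ is closed, it contains $(M\times_2\sigma\Gamma^1)_2^m$ for every $m$.
These spaces dominate $M_2^m$, and so they generate $M_2^\infty$.
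Lemma~\ref{lem:cyl} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:cyl}, $M^\N$ is a model of $M_2^\infty$.

We prove (i).
Let $X$ be an emm-space with $\cP_X\subset M_2^\infty$.
We may assume that $X=X_\nu$.
By Lemma~\ref{lem:marg}, $\nu$ is a weak limit of laws of sequences $(f_{j,n})_j$ with $f_{j,n}\in\Ob_{R_j}(M^\N)$.
By Lemma~\ref{lem:cyl}, we may take each $f_{j,n}$ to be a 1-Lipschitz function of finitely many coordinates.
Proposition~\ref{prop:limit} then gives $X\prec W_M$.
Applying this to the mm-spaces in $M_2^\infty$, we get $M_2^\infty\subset\cP_{W_M}$.
The opposite inclusion follows from Lemma~\ref{lem:clt}.

We prove (ii).
If $\sigma\Gamma^1\prec M$, then $W_M\prec(M\times_2M)^\N$, and the latter space is isomorphic to $M^\N$.
So $M^\N$ is exact by (i).

Conversely, suppose that $M^\N$ is exact.
Since $\sigma\Gamma^1\in M_2^\infty$, there is a function $f$ on $M^\N$ with mean $0$ and variance $1/\lambda_1$ that is 1-Lipschitz on a set of full measure.
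Let $c_\alpha$ be its coefficients in the product eigenbasis, and let $\lambda_\alpha$ be the corresponding eigenvalues.
The conditional expectations $f^m$ are 1-Lipschitz, and hence
\[\sum_\alpha\lambda_\alpha c_\alpha^2\le1=\lambda_1\sum_\alpha c_\alpha^2.\]
Therefore only the eigenvalue $\lambda_1$ occurs.
That is, $f=\sum_iu_i(x_i)$, where each $u_i$ lies in the first eigenspace of $M$, and $\sum_i\int|\nabla u_i|^2\,d\mu=1$.
On the other hand, $\sum_{i\le m}\sup|\nabla u_i|^2=\sup|\nabla f^m|^2\le1$ for every $m$.
It follows that every $|\nabla u_i|$ is constant.

Thus $M$ has a first eigenfunction $u$ with $|\nabla u|=1$.
Integration by parts gives $\lambda_1\int u\,\psi(u)\,d\mu=\int\psi'(u)\,d\mu$ for all smooth $\psi$ with $\psi$ and $\psi'$ bounded.
As in Claim~\ref{clm:law}, the law of $u$ is the centered Gaussian measure of variance $\sigma^2$.
Hence $\sigma\Gamma^1\prec M$.
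This is impossible when $M$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wiener}]
For $M=\Gamma^1$ we have $\sigma=1$, so $\Gamma^\N$ is exact by Theorem~\ref{thm:product} (ii).
Hence the set in the statement consists of the measures $\nu$ with $(Y,\nu)\in\Gamma^\infty$.
It is weakly closed because $\Gamma^\infty$ is closed in the box topology.
If laws $\nu_n$ of 1-Lipschitz maps $S^n(\sqrt n)\to Y$ converge weakly to $\nu$ along a subsequence, then $(Y,\nu)$ is a box limit of spaces $(Y,\nu_n)\in\cP_{S^n(\sqrt n)}$.
These pyramids converge weakly to $\Gamma^\infty$ by~\cite{S2017}, and so $(Y,\nu)\in\Gamma^\infty$.
\end{proof}

\section{A pyramid without exact models}
For a real number $q\in[2,3]$, let $Z_q$ be the interval $[-\pi\sqrt q/2,\pi\sqrt q/2]$ with the probability measure of density proportional to $\cos^{q-1}(s/\sqrt q)$.
The eigenvalues of this Jacobi model are $k(k+q-1)/q$, $k\ge0$ (see~\cite[Section 2.7]{BGL}).
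By tensorization, every finite $\ell^2$-product of such spaces satisfies
\begin{equation}\label{eq:poincare}
\Var(h)\le\int|\nabla h|^2
\end{equation}
for all Lipschitz functions $h$.
Define functions on $\R$ by
\[u_q(s):=\sin(s/\sqrt q),\qquad v_q:=u_q^2-\frac1{q+1}.\]
Then $(u_q')^2=(1-u_q^2)/q$.
On $Z_q$, the function $u_q$ has mean $0$ and variance $1/(q+1)$, and $v_q$ is not identically zero.

Enumerate $[2,3]\cap\mathbb Q$ as $q_1,q_2,\dots$, and let $\cP$ be the pyramid generated by the spaces $B_m:=Z_{q_1}\times_2\cdots\times_2Z_{q_m}$.
The space $Z_q$ depends continuously on $q$ in the box topology, and hence $Z_q\in\cP$ for every $q\in[2,3]$.

\begin{lem}\label{lem:orth}
Let $X$ be a model of $\cP$, and let $q,r\in[2,3]$ be distinct.
If $f:X\to Z_q$ and $g:X\to Z_r$ are domination maps, then $v_q\circ f$ and $v_r\circ g$ are orthogonal in $L^2(\mu_X)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:meas} (iii), the law of $(f,g)$ is the weak limit of the laws of pairs $(f_n,g_n)$ of 1-Lipschitz functions on spaces $B_{m(n)}$.
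Put $U_n:=u_q\circ f_n$.
The function
\[e_n:=\frac{1-U_n^2}{q}-|\nabla U_n|^2\]
is nonnegative almost everywhere.
By \eqref{eq:poincare}, the quadratic form $Q_n(h):=\int|\nabla h|^2-\Var(h)$ on $B_{m(n)}$ is also nonnegative.
We have
\[Q_n(U_n)+\int e_n=\int\frac{1-U_n^2}{q}-\Var(U_n)\longrightarrow\frac1{q+1}-\frac1{q+1}=0.\]
Thus $Q_n(U_n)\to0$ and $\|e_n\|_1\to0$.

Let $w_n$ be uniformly bounded and uniformly Lipschitz functions on $B_{m(n)}$.
The Cauchy--Schwarz inequality for $Q_n$, together with $\int U_n\to0$, gives
\[\int\langle\nabla U_n,\nabla(U_nw_n)\rangle=\int U_n^2w_n+o(1).\]
Therefore
\begin{align*}
\int\langle\nabla(v_q\circ f_n),\nabla w_n\rangle
&=2\int\langle\nabla U_n,\nabla(U_nw_n)\rangle-2\int w_n|\nabla U_n|^2\\
&=2\int U_n^2w_n-\frac2q\int(1-U_n^2)w_n+o(1)\\
&=\Bigl(2+\frac2q\Bigr)\int(v_q\circ f_n)\,w_n+o(1).
\end{align*}
Take $w_n=v_r\circ g_n$, and subtract the same identity with the roles of $(q,f_n)$ and $(r,g_n)$ exchanged.
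We obtain
\[\Bigl(\frac2q-\frac2r\Bigr)\int(v_q\circ f_n)(v_r\circ g_n)\longrightarrow0.\]
Since the integral converges to $\int(v_q\circ f)(v_r\circ g)\,d\mu_X$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noexact}]
Let $X$ be a model of $\cP$.
Since $X$ is Polish, $L^2(\mu_X)$ is separable.
By Lemma~\ref{lem:orth}, $X$ dominates $Z_q$ for at most countably many $q$.
As $\cP$ contains $Z_q$ for every $q\in[2,3]$, the model $X$ is not exact.

The density of $Z_q$ has the form $e^{-V}$ with $V''\ge(q-1)/q\ge1/2$.
Caffarelli's contraction theorem~\cite{Caf} gives $Z_q\prec\sqrt2\,\Gamma^1$.
Hence $B_m\in\sqrt2\,\Gamma^\infty$ for every $m$, and $\cP\subset\sqrt2\,\Gamma^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below.
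{\em Invent. Math.}, 195:289--391, 2014.

\bibitem{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
{\em Analysis and geometry of Markov diffusion operators}.
Springer, Cham, 2014.

\bibitem{CSUY}
S.~L. Cacciatori, T.~Shioya, P.~Ursino, and S.~Yokota.
Gaussian pyramid limits of high-dimensional classical groups, 2026.
arXiv:2612.03419.

\bibitem{Caf}
L.~A. Caffarelli.
Monotonicity properties of optimal transportation and the FKG and related inequalities.
{\em Comm. Math. Phys.}, 214:547--563, 2000.

\bibitem{DMN}
A.~De, E.~Mossel, and J.~Neeman.
Noise stability is computable and approximately low-dimensional.
{\em Theory Comput.}, 15, 2019.

\bibitem{DS}
A.~De and R.~A. Servedio.
Efficient deterministic approximate counting for low-degree polynomial threshold functions.
In {\em Proceedings of the 46th ACM Symposium on Theory of Computing}, 2014.

\bibitem{EKM}
S.~Esaki, D.~Kazukawa, and A.~Mitsuishi.
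Invariants for Gromov's pyramids and their applications.
{\em Adv. Math.}, 442:Paper No. 109583, 2024.

\bibitem{GSV}
N.~Gigli, K.~Suzuki, and S.~Vincini.
Pyramids and extended metric measure spaces, 2026.
arXiv:2607.26626.

\bibitem{Gromov}
M.~Gromov.
{\em Metric structures for Riemannian and non-Riemannian spaces}.
Birkh\"auser, Boston, 2007.

\bibitem{HMP}
R.~Herry, D.~Malicet, and G.~Poly.
Limit distributions for polynomials with independent and identically distributed entries.
Preprint, 2024.

\bibitem{HS}
E.~Hewitt and L.~J. Savage.
Symmetric measures on Cartesian products.
{\em Trans. Amer. Math. Soc.}, 80:470--501, 1955.

\bibitem{Loeb}
P.~A. Loeb.
Conversion from nonstandard to standard measure spaces and applications in probability theory.
{\em Trans. Amer. Math. Soc.}, 211:113--122, 1975.

\bibitem{MS}
D.~Mikulincer and Y.~Shenfeld.
The Brownian transport map.
{\em Probab. Theory Related Fields}, 190:379--444, 2024.

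\bibitem{Mi}
T.~Miyamoto.
Direct sums and decompositions of Gromov's pyramids, 2026.
arXiv:2604.12302.

\bibitem{MOO}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
{\em Ann. of Math. (2)}, 171:295--341, 2010.

\bibitem{NO}
D.~Nualart and S.~Ortiz-Latorre.
Central limit theorems for multiple stochastic integrals and Malliavin calculus.
{\em Stochastic Process. Appl.}, 118:614--628, 2008.

\bibitem{NP}
D.~Nualart and G.~Peccati.
Central limit theorems for sequences of multiple stochastic integrals.
{\em Ann. Probab.}, 33:177--193, 2005.

\bibitem{OS}
R.~Ozawa and T.~Shioya.
Limit formulas for metric measure invariants and phase transition property.
{\em Math. Z.}, 280:759--782, 2015.

\bibitem{Sbook}
T.~Shioya.
{\em Metric measure geometry}.
EMS Publishing House, Z\"urich, 2016.

\bibitem{S2017}
T.~Shioya.
Metric measure limits of spheres and complex projective spaces.
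In {\em Measure theory in non-smooth spaces}, pages 261--287. De Gruyter Open, Warsaw, 2017.

\bibitem{TD}
R.~D. Tucker-Drob.
Weak equivalence and non-classifiability of measure preserving actions.
{\em Ergodic Theory Dynam. Systems}, 35:293--336, 2015.

\end{thebibliography}
\end{document}
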